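# Left-induced model structures from arbitrary model categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The acyclicity condition is known to suffice for transferring an accessible model structure along a left adjoint between locally presentable categories. We remove every hypothesis on the target model category. We also strengthen the conclusion: the induced structure has the induced Postnikov presentation. The proof uses weak Vopěnka's principle, and we show that the theorem is equivalent to that principle. For accessible targets, inheritance of Postnikov presentations is equivalent to the existence of a proper class of measurable cardinals. Without large cardinals, we extend left transfer to a setting that includes topological spaces, and we construct a model category whose objects with involution have no injective model structure.

## 1. Introduction

We work in Gödel–Bernays set theory with global choice. Categories are locally small. As in [B+], model categories are bicomplete and their factorizations need not be functorial. Write $l(\mathcal X)$ and $r(\mathcal X)$ for the classes of maps with the left and the right lifting property against a class $\mathcal X$. We abbreviate "weak factorization system" to wfs.

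Let $U:\mathsf C\rightleftarrows\mathsf M:F$ be an adjunction, with $U$ the left adjoint, where $\mathsf M$ is a model category with cofibrations $\mathcal C$ and weak equivalences $\mathcal W$. The *left-induced* model structure on $\mathsf C$, if it exists, has cofibrations $U^{-1}\mathcal C$ and weak equivalences $U^{-1}\mathcal W$. A necessary condition for its existence is
$$r(U^{-1}\mathcal C)\subseteq U^{-1}\mathcal W.\tag{Acy}$$

A *tower* is an ordinal-indexed inverse system with maps $\pi_{\beta,\alpha}:Z_\beta\to Z_\alpha$. It is *continuous* if $Z_\delta=\lim_{\alpha<\delta}Z_\alpha$ at limit ordinals $\delta$. Let $\mathrm{Post}(\mathcal X)$ be the class of composites $Z_\theta\to Z_0$ of continuous towers whose steps $Z_{\alpha+1}\to Z_\alpha$ are pullbacks of maps in $\mathcal X$. Let $\widehat{\mathrm{Post}}(\mathcal X)$ be its closure under retracts.

A pair of classes $(\mathcal X,\mathcal Z)$ *fibrantly generates* $\mathsf M$ if $\mathcal C\cap\mathcal W=l(\mathcal X)$ and $\mathcal C=l(\mathcal Z)$. It is a *Postnikov presentation* if the fibrations are $\widehat{\mathrm{Post}}(\mathcal X)$ and the acyclic fibrations are $\widehat{\mathrm{Post}}(\mathcal Z)$. The second property implies the first. The pair (fibrations, acyclic fibrations) always has both.

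### Previous results

Bayeh, Hess, Karpova, Kędziorek, Riehl and Shipley [B+, Theorem 2.23], building on Makkai and Rosický [MR], proved that (Acy) suffices when $\mathsf C$ is locally presentable and $\mathsf M$ is combinatorial.

The strongest general result I know is due to Hess, Kędziorek, Riehl and Shipley [HKRS], with a corrected proof by Garner, Kędziorek and Riehl. A wfs is *accessible* if its category is locally presentable and it has a functorial factorization given by an accessible functor. A model category is accessible if both of its wfs's are.

**Theorem** ([GKR, Theorem 2.6 and Corollary 2.7]). *Let $\mathsf C$ be locally presentable. If $(\mathcal L,\mathcal R)$ is an accessible wfs on $\mathsf M$, then $U^{-1}\mathcal L$ is the left class of an accessible wfs on $\mathsf C$. Hence (Acy) suffices when $\mathsf M$ is an accessible model category.*

These theorems do not describe the induced fibrations. The introduction of [B+] asks for conditions under which a Postnikov presentation $(\mathcal X,\mathcal Z)$ of $\mathsf M$ yields a Postnikov presentation $(F\mathcal X,F\mathcal Z)$ of $\mathsf C$. Particular cases are treated in [H, HS, P]. Problem 4.1 of [B+] asks when a diagram category $\mathsf M^{\mathsf D}$ has the injective model structure, whose cofibrations and weak equivalences are objectwise.

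### New results

*Weak Vopěnka's principle* (WVP) says that $\mathrm{Ord}^{op}$ has no full embedding into the category of graphs. It is strictly weaker than Vopěnka's principle, and it holds in $V_\delta$ for every Woodin cardinal $\delta$ [W]. Let $C_2$ be the group of order two.

**Theorem A.** *The following are equivalent.*

- **(a)** *WVP.*
- **(b)** *For every class $\mathcal X$ of maps in a locally presentable category, $(l(\mathcal X),\widehat{\mathrm{Post}}(\mathcal X))$ is a wfs.*
- **(c)** *Let $\mathsf C$ be locally presentable, let $\mathsf M$ be any model category, and let $U\dashv F$ satisfy (Acy). Then the left-induced model structure exists. If $(\mathcal X,\mathcal Z)$ fibrantly generates $\mathsf M$, then $(F\mathcal X,F\mathcal Z)$ is a Postnikov presentation of $\mathsf C$.*
- **(d)** *The existence assertion in (c) holds.*
- **(e)** *For every model structure on a locally presentable category $\mathsf M$ and every small $\mathsf D$, the injective model structure on $\mathsf M^{\mathsf D}$ exists.*
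- **(f)** *Statement (e) holds when $\mathsf D=C_2$, the category $\mathsf M$ consists of the presheaves on a finite category, and its factorizations are functorial.*

In (c), $\mathsf M$ need not be accessible, cofibrantly generated or locally presentable. It may, for example, be a pro-category or the opposite of a combinatorial model category. The implication (d)⇒(a) shows that no weaker axiom gives this generality. The factorizations obtained on $\mathsf C$ are not claimed to be functorial.

In the setting of [GKR], the question about Postnikov presentations also has an exact answer.

**Theorem B.** *The following are equivalent.*

- **(a)** *There is a proper class of measurable cardinals.*
- **(b)** *If a model structure on a locally presentable category is left-induced from an accessible model category $\mathsf M$ with Postnikov presentation $(\mathcal X,\mathcal Z)$, then it has Postnikov presentation $(F\mathcal X,F\mathcal Z)$.*
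- **(c)** *Statement (b) holds for the forgetful functors $\mathsf M^{C_2}\to\mathsf M$.*

I do not know whether measurable cardinals remain necessary if $\mathsf M$ is required to be combinatorial.

The last theorem uses no large cardinals.

**Theorem C.**

1. *Let $\mathsf C$ be bicomplete, and let $\mathsf M$ be cofibrantly generated by sets permitting the small object argument. Suppose every set of objects of $\mathsf M$ lies in a full replete subcategory $\mathsf M_0$, closed under colimits, such that $\mathsf M_0$ and $U^{-1}\mathsf M_0$ are locally presentable. Then (Acy) implies that the left-induced structure exists. In particular, for every cofibrantly generated model structure on the category $\mathsf{Top}$ of all topological spaces and every small $\mathsf D$, the injective structure on $\mathsf{Top}^{\mathsf D}$ exists.*
2. *There is a model category $\mathsf M$ with functorial factorizations such that $\mathsf M^{C_2}$ has no injective model structure.*

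Part 1 contains the existence assertion of [B+, Theorem 2.23], by taking $\mathsf M_0=\mathsf M$. It is not covered by [GKR], since $\mathsf{Top}$ is not locally presentable. Part 2 shows that the hypothesis on $\mathsf C$ in Theorem A(c) cannot be weakened to bicompleteness.

**Related work.** Large cardinal principles have been used to obtain weak reflections onto injectivity classes [AR1], homotopy reflections [CG], and accessibility of small projectivity classes [CR]. Our key Lemma 3.1 refines an argument of Wilson [W]. His argument produces some map $Z_\kappa\to Z_{\kappa+1}$ in a descending sequence of graphs. We show that for a continuous tower it produces a section of the given map, and this makes the cosmall object argument terminate.

## 2. Preliminaries

We use the following facts from [AR2, Chapter 1]. Locally presentable categories are bicomplete, and their slices, coslices and small diagram categories are locally presentable. Cocontinuous functors between them have right adjoints, and these right adjoints are accessible. A locally $\lambda$-presentable category embeds fully in presheaves on its $\lambda$-presentable objects, preserving limits and $\lambda$-filtered colimits.

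**Lemma 2.1.** *If every map factors as a map in $l(\mathcal X)$ followed by one in $\widehat{\mathrm{Post}}(\mathcal X)$, then these two classes form a wfs.*

*Proof.* The class $rl(\mathcal X)$ contains $\mathcal X$ and is closed under pullbacks, composites of continuous towers and retracts. It therefore contains $\widehat{\mathrm{Post}}(\mathcal X)$. Conversely, a map in $rl(\mathcal X)$ is a retract of its right factor. Finally, $lrl(\mathcal X)=l(\mathcal X)$. ∎

**Lemma 2.2** (cf. [HKRS, Proposition 2.1.4]). *Suppose $\mathsf C$ is bicomplete and carries wfs's $(U^{-1}\mathcal C,\mathcal R_1)$ and $(U^{-1}(\mathcal C\cap\mathcal W),\mathcal R_2)$. If (Acy) holds, then the left-induced structure exists, with acyclic fibrations $\mathcal R_1$ and fibrations $\mathcal R_2$.*

*Proof.* We must show that $\mathcal R_1=\mathcal R_2\cap U^{-1}\mathcal W$. The inclusion $\subseteq$ follows from (Acy). Given $p\in\mathcal R_2\cap U^{-1}\mathcal W$, write $p=qi$ with $Ui\in\mathcal C$ and $q\in\mathcal R_1$. By two-out-of-three, $Ui\in\mathcal W$. So $i$ lifts against $p$, and $p$ is a retract of $q$. ∎

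**Lemma 2.3.** *The restriction $\mathsf M^{\mathsf D}\to\mathsf M^{\mathrm{ob}\,\mathsf D}$ is a left adjoint satisfying (Acy).*

*Proof* (as in [B+]). The right adjoint is right Kan extension. If $i$ is a cofibration, the copower $\mathsf D(d,-)\cdot i$ is an objectwise cofibration. So if $p$ lifts against all objectwise cofibrations, then each $p_d$ lifts against all cofibrations and is a weak equivalence. ∎

**Lemma 2.4.** *In a complete category, each map $A\to B$ in $\widehat{\mathrm{Post}}(\mathcal X)$ is a retract over $B$ of a map $P\to B$ in $\mathrm{Post}(\mathcal X)$. Moreover, $\widehat{\mathrm{Post}}(\mathcal X)$ is closed under pullbacks and composites of continuous towers.*

*Proof.* The class $\mathrm{Post}(\mathcal X)$ is closed under these two operations, by pulling back and concatenating towers. If $A\to B$ is a retract of $P'\to B'$, it is a retract over $B$ of $B\times_{B'}P'$. This gives the first assertion and closure under pullbacks.

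Let $Z$ be a continuous tower in which each $Z_{\alpha+1}$ is a retract over $Z_\alpha$ of a map $P_\alpha\to Z_\alpha$ in $\mathrm{Post}(\mathcal X)$. We define a continuous tower $Z'$ and maps of towers $Z\to Z'\to Z$ with identity composite. Put $Z'_0=Z_0$ and $Z'_{\alpha+1}=Z'_\alpha\times_{Z_\alpha}P_\alpha$, with the maps induced by $Z_{\alpha+1}\to P_\alpha\to Z_{\alpha+1}$. Take limits at limit stages. The composite of $Z'$ lies in $\mathrm{Post}(\mathcal X)$ and has the composite of $Z$ as a retract. ∎

For $f:X\to Y$ in a locally presentable category $\mathsf C$, let $\mathsf C_f$ be the category of factorizations $X\to Z\to Y$ of $f$. It is a coslice of a slice, so it is locally presentable. Its terminal object is $Y$. Its connected limits and connected colimits are computed in $\mathsf C$.

## 3. The cosmall object argument

We use Wilson's theorem that WVP is equivalent to "Ord is Woodin", in the following form.

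**Theorem** ([W, Theorem 1.6 and the remarks after Definition 1.3]). *Assume WVP. For every class $H$ there is a cardinal $\kappa$ with the following property. For arbitrarily large $\beta$ there is an elementary embedding $j$ of $V$ into a transitive class, with critical point $\kappa$, such that*
$$j(\kappa)>\beta\qquad\text{and}\qquad j(H\cap V_\beta)\cap V_\beta=H\cap V_\beta.$$

Recall that such a $j$ fixes every set of rank less than $\kappa$.

**Lemma 3.1.** *Assume WVP. For every continuous tower $(Z_\alpha)_{\alpha\in\mathrm{Ord}}$ in a locally presentable category, some step $Z_{\kappa+1}\to Z_\kappa$ has a section.*

*Proof.* After a full limit-preserving embedding, we may assume the category is $\mathsf{Set}^{\mathsf A}$ with $\mathsf A$ small. Let $h(\alpha)$ be the set $(\mathsf A,Z|_{[0,\alpha]})$, where the restricted tower includes its transition maps. Apply Wilson's theorem to the graph $H$ of $h$ to obtain $\kappa$.

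Choose $\beta$ and $j$ as in that theorem, with $(\alpha,h(\alpha))\in V_\beta$ for all $\alpha\le\kappa+1$. Then $g=H\cap V_\beta$ is a function whose domain contains $[0,\kappa+1]$, and $j(g)$ is a function extending $g$.

For $\alpha<\kappa$ we have $j(h(\alpha))=j(g)(\alpha)=h(\alpha)$. Thus $j(h(\alpha))$ has rank less than $\beta<j(\kappa)$. By elementarity, $h(\alpha)$ has rank less than $\kappa$. Hence $j$ fixes $\mathsf A$, its objects and arrows, and every element of $Z_\alpha(a)$ for $\alpha<\kappa$.

By elementarity, $Z'=j(Z|_{[0,\kappa]})$ is a tower of functors $\mathsf A\to\mathsf{Set}$ indexed by $[0,j(\kappa)]$. Also by elementarity, its restriction to $[0,\alpha]$ is the tower recorded in $j(g)(\alpha)$, for every $\alpha\le j(\kappa)$. Taking $\alpha=\kappa+1$ shows that $Z'$ extends $Z|_{[0,\kappa+1]}$. Write $\pi'$ for its transition maps.

Since $j$ fixes the arrows of $\mathsf A$, the rule $z\mapsto j(z)$ is a natural transformation $Z_\kappa\to Z'_{j(\kappa)}$. Define
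$$s:Z_\kappa\to Z_{\kappa+1},\qquad s(z)=\pi'_{j(\kappa),\kappa+1}(j(z)).$$
For every $\alpha<\kappa$,
$$\pi_{\kappa+1,\alpha}(s(z))=\pi'_{j(\kappa),\alpha}(j(z))=j(\pi_{\kappa,\alpha}(z))=\pi_{\kappa,\alpha}(z).$$
Since $Z_\kappa=\lim_{\alpha<\kappa}Z_\alpha$, it follows that $\pi_{\kappa+1,\kappa}\,s=1$. ∎

**Proof of Theorem A, (a)⇒(b).** Given $f:X\to Y$, we build a continuous tower in $\mathsf C_f$ starting from $Z_0=Y$. Write $i_\alpha:X\to Z_\alpha$ for the structure map. At limit stages take limits.

If $i_\alpha\in l(\mathcal X)$, stop. Otherwise choose $x:E\to B$ in $\mathcal X$ and a lifting problem
$$u:X\to E,\qquad v:Z_\alpha\to B,\qquad xu=vi_\alpha,$$
that has no solution. Put $Z_{\alpha+1}=Z_\alpha\times_BE$ and $i_{\alpha+1}=(i_\alpha,u)$.

A section of $Z_{\alpha+1}\to Z_\alpha$ in $\mathsf C_f$, followed by the projection to $E$, would solve the chosen problem. So no step has a section in $\mathsf C_f$. By Lemma 3.1, the construction stops at some ordinal $\theta$. Then $i_\theta\in l(\mathcal X)$, and $Z_\theta\to Y$ lies in $\mathrm{Post}(\mathcal X)$. Apply Lemma 2.1.

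**(b)⇒(c).** Let $(\mathcal X,\mathcal Z)$ fibrantly generate $\mathsf M$; such a pair always exists. By adjunction,
$$U^{-1}(\mathcal C\cap\mathcal W)=l(F\mathcal X),\qquad U^{-1}\mathcal C=l(F\mathcal Z).$$
By (b), these are the left classes of wfs's with right classes $\widehat{\mathrm{Post}}(F\mathcal X)$ and $\widehat{\mathrm{Post}}(F\mathcal Z)$. Apply Lemma 2.2.

The implications **(c)⇒(d)** and **(e)⇒(f)** are immediate, and **(d)⇒(e)** follows from Lemma 2.3. The remaining implication (f)⇒(a) is proved in Section 4. ∎

Statement (b) also applies to Salce's problem, which asks whether cotorsion pairs are complete. Cox [C] proved that a positive answer for abelian groups is consistent, relative to the consistency of Vopěnka's principle.

**Corollary 3.2.** *Under WVP, every cotorsion pair $(\mathcal A,\mathcal B)$ of modules over any ring $R$ is complete.*

*Proof.* Let $\mathcal X$ be the class of epimorphisms with kernel in $\mathcal B$. Monomorphisms with cokernel in $\mathcal A$ lie in $l(\mathcal X)$, because the obstruction to lifting lies in $\mathrm{Ext}^1(\text{cokernel},\text{kernel})=0$.

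Use (b) to factor $0\to Y$ as $0\to A\xrightarrow{p}Y$. Every extension of $A$ by a member of $\mathcal B$ splits, so $A\in\mathcal A$. The map $p$ lifts against $0\to R$, so it is surjective. For $A'\in\mathcal A$, take an exact sequence $0\to\Omega\to P\to A'\to0$ with $P$ projective. The map $\ker p\to0$ is a pullback of $p$, so it lifts against $\Omega\to P$. Hence $\mathrm{Ext}^1(A',\ker p)=0$, and $\ker p\in\mathcal B$.

Thus every module is a quotient of a member of $\mathcal A$ by a member of $\mathcal B$. By Salce's lemma [S], this is equivalent to completeness. ∎

## 4. Model categories without injective model structures

### A construction

Let $\mathsf K$ be a bicomplete category and $w:\mathsf K\to\mathsf K$ a functor. Let $\mathsf M(\mathsf K)$ be the category of families of families in $\mathsf K$. Explicitly:

- An object $T$ is a function of sets $S\to I$ together with *entries* $T_s\in\mathsf K$ for $s\in S$.
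- A map $T\to T'$ consists of compatible functions $\varphi:S\to S'$ and $I\to I'$, together with maps $T_s\to T'_{\varphi(s)}$.

This category is bicomplete. To form a limit or colimit, first form it on the indexing functions $S\to I$. The entry of a limit at a compatible tuple of indices is the limit of the corresponding entries. An index of a colimit is a connected component of the category of elements of the diagram of sets $S$. Its entry is the colimit of the entries over that component.

The part of $T$ over a single $i\in I$ is a *block*. A map from a one-block object to $T$ factors through a unique block. Let $\langle X,Y\rangle$ be the one-block object with $S=\{0,1\}$ and entries $X,Y$. Call it *good* if there is a map $X\to wY$.

Define a functor $Q$ and a natural map $q:QT\to T$ by
$$QT=\coprod_{(s,t)\in S\times_IS}\langle T_s\times wT_t,\;T_t\rangle.$$
On each summand, $q$ projects the first entry to $T_s$ and sends the second identically to $T_t$.

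Every summand is good. Moreover, every map from a good object to $T$ lifts through $q$. Indeed, given $a:X\to T_s$, $b:Y\to T_t$ and $u:X\to wY$, use the maps $(a,w(b)u)$ and $b$.

Put $\mathcal R=r(\{\emptyset\to G: G\text{ good}\})$ and $\mathcal L=l(\mathcal R)$. By the preceding paragraph,
$$T'\longrightarrow T'\sqcup QT\longrightarrow T$$
is a functorial factorization of any map $T'\to T$ into a map in $\mathcal L$ followed by a map in $\mathcal R$. (Factorizations of this form are standard; compare [BG].) So $(\mathcal L,\mathcal R)$ is a wfs.

Let $\mathsf M(\mathsf K,w)$ be the model category with cofibrations $\mathcal L$, fibrations $\mathcal R$, and all maps as weak equivalences. A cofibrant object $T$ is a retract of $QT$, so each of its blocks is a retract of a good object.

For $X\in\mathsf K$, let $\widetilde X$ be $\langle X,X\rangle$ with the involution exchanging the entries. Let $1$ be the terminal object of $\mathsf K$.

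**Lemma 4.1.** *Let $T\to\widetilde1$ be a map in $\mathsf M(\mathsf K,w)^{C_2}$, and suppose the underlying object of $T$ is cofibrant. Then there is $N\in\mathsf K$, with a map $N\to wN$, such that $X$ maps to $N$ whenever there is an equivariant map $\widetilde X\to T$.*

*Proof.* Consider a block $T^i$ that is invariant under the involution and has a nonempty index set. This index set maps equivariantly to the free $C_2$-set $\{0,1\}$. It has at most two elements, because $T^i$ is a retract of a good object $\langle Y_0,Y_1\rangle$. So it has exactly two elements, and the involution exchanges them. Both entries are therefore isomorphic to one object $N_i$.

The maps $T^i\to\langle Y_0,Y_1\rangle\to T^i$ are bijective on indices. They give maps
$$N_i\to Y_0\to wY_1\to wN_i.$$
Let $N=\coprod N_i$, taken over all such blocks. The maps $N_i\to wN_i\to wN$ give a map $N\to wN$. An equivariant map $\widetilde X\to T$ lands in one of these blocks, so it gives a map $X\to N_i\to N$. ∎

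### Gaps

A *gap* in $\mathsf K$ consists of objects $A_\gamma$ and $B_\alpha$ and maps $c_{\gamma\alpha}:A_\gamma\to B_\alpha$, for all ordinals $\gamma,\alpha$, with the following property. If an object $Y$ maps to every $B_\alpha$, then
$$\Gamma(Y)=\{\gamma: A_\gamma\text{ maps to }Y\}$$
is a set.

**Proposition 4.2.** *If a bicomplete category $\mathsf K$ has a gap, then for some $w$ the category $\mathsf M(\mathsf K,w)^{C_2}$ has no injective model structure.*

*Proof.* Call $Y$ *low* if it maps to every $B_\alpha$. If $Y$ is not low, let $\rho(Y)$ be the least $\alpha$ for which there is no map $Y\to B_\alpha$. Define
$$wY=\coprod_{\gamma\in\Gamma(Y)}A_\gamma\quad\text{if $Y$ is low},\qquad wY=\prod_{\alpha\le\rho(Y)}B_\alpha\quad\text{otherwise}.$$
For a map $Y\to Y'$, define $wY\to wY'$ as follows.

- If $Y'$ is low, then $Y$ is low and $\Gamma(Y)\subseteq\Gamma(Y')$. Use the inclusion of summands.
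- If $Y$ is not low, then $Y'$ is not low and $\rho(Y')\le\rho(Y)$. Use the projection.
- If $Y$ is low and $Y'$ is not, use the matrix $(c_{\gamma\alpha})$.

These assignments preserve identities and composites, so $w$ is a functor. Each $A_\gamma$ is low and maps to $wA_\gamma$. Any object $N$ that maps to $wN$ is low, since otherwise it would map to $B_{\rho(N)}$.

Suppose the injective structure exists. Factor $\emptyset\to\widetilde1$ as a cofibration followed by an acyclic fibration $T\to\widetilde1$, and take $N$ from Lemma 4.1. The underlying object of each $\widetilde{A_\gamma}$ is good, so $\widetilde{A_\gamma}$ is cofibrant and $\widetilde{A_\gamma}\to\widetilde1$ lifts to $T$. Hence every $A_\gamma$ maps to the low object $N$. This contradicts the definition of a gap. ∎

**Proof of Theorem C(2).** Let $\mathsf K$ be the ordered class $\mathrm{Ord}+\mathrm{Ord}^{op}$:
$$A_0<A_1<\cdots<A_\gamma<\cdots\quad\cdots<B_\alpha<\cdots<B_1<B_0.$$
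A set of elements that meets the upper part has a greatest element. Any other set has a supremum in the lower part. Infima exist dually. So $\mathsf K$ is bicomplete, and the displayed sequences form a gap. Apply Proposition 4.2. ∎

**Proof of Theorem A, (f)⇒(a).** Suppose WVP fails. Then there are graphs $O_\alpha$, for $\alpha\in\mathrm{Ord}$, with maps $O_\gamma\to O_\alpha$ for $\gamma\ge\alpha$ and no maps $O_\gamma\to O_{\gamma+1}$. Regard graphs as a full subcategory of quivers.

Let $\mathsf K$ be the category of quivers $Y$ in which each edge $e$ is labelled by a quiver $Y_e$. A morphism is a quiver map $\varphi$ together with maps $Y_e\to Y'_{\varphi(e)}$. Equivalently, $\mathsf K$ is the category of diagrams of sets
$$E'\rightrightarrows V'\to E\rightrightarrows V$$
in which the two composites $E'\to E$ agree. Thus $\mathsf K\simeq\mathsf{Set}^{\mathsf A}$ for a finite category $\mathsf A$. It follows that $\mathsf M(\mathsf K)\simeq\mathsf{Set}^{\mathsf A'}$, where $\mathsf A'$ is obtained from $\mathsf A$ by twice adjoining a new terminal object. By Proposition 4.2, it suffices to find a gap in $\mathsf K$.

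Let $K_\gamma$ be the complete loopless directed graph on the set $\gamma$. Let $A_\gamma$ be $K_\gamma$ with every edge labelled $O_\gamma$. Let $B_\alpha$ be the disjoint union of

- $K_\alpha$, with every edge labelled by the terminal quiver, and
- one vertex with one loop, labelled $O_\alpha$.

If $\gamma\le\alpha$, then $A_\gamma$ maps into the first part of $B_\alpha$. If $\gamma>\alpha$, it maps to the second.

Suppose $Y$ maps to every $B_\alpha$, and suppose $|\gamma|$ exceeds the number of vertices of $Y$. A map $A_\gamma\to Y$ would identify two vertices, and so send some edge to a loop $e$. A map $Y\to B_{\gamma+1}$ must send $e$ to the only loop. We would obtain maps $O_\gamma\to Y_e\to O_{\gamma+1}$, which is impossible. So $\Gamma(Y)$ is a set. ∎

## 5. Postnikov presentations and measurable cardinals

We use standard facts about measurable cardinals [J, Chapter 10]. A measurable cardinal $\kappa$ is inaccessible and carries a normal $\kappa$-complete ultrafilter. This ultrafilter contains all closed unbounded sets and is closed under diagonal intersections. If $\lambda$ is uncountable and some set carries a nonprincipal $\lambda$-complete ultrafilter, then there is a measurable cardinal $\ge\lambda$.

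### Sufficiency

**Lemma 5.1.** *Let $G$ be an accessible endofunctor of a locally presentable category $\mathsf K$, and let $\varepsilon:G\to\mathrm{id}$ be natural. Let $Z$ be a continuous tower with $Z_{\alpha+1}=GZ_\alpha$ and steps $\varepsilon_{Z_\alpha}$. Then $\varepsilon_{Z_\kappa}$ has a section for every sufficiently large measurable $\kappa$.*

*Proof.* Choose $\lambda$ such that $\mathsf K$ is locally $\lambda$-presentable and $G$ preserves $\lambda$-filtered colimits. View $\mathsf K$ inside presheaves on a small skeleton $\mathsf A$ of its $\lambda$-presentable objects.

For $a\in\mathsf A$, the functor $X\mapsto(GX)(a)$ preserves $\lambda$-filtered colimits. It is therefore the left Kan extension of its restriction to $\mathsf A$. That restriction is a small colimit of representables, so there is a natural isomorphism
$$(GX)(a)\cong\operatorname{colim}_{i\in I_a}X(b_i)\tag{1}$$
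with $I_a$ small and $b_i\in\mathsf A$.

Let $\kappa$ be measurable and larger than $\lambda$ and the sizes of $\mathsf A$, $Z_0$ and all $I_a$. By (1), inaccessibility and induction, $|Z_\alpha(a)|<\kappa$ for $\alpha<\kappa$. Fix a normal ultrafilter $\mathcal U$ on $\kappa$. For a family $(X_\alpha)_{\alpha<\kappa}$ in $\mathsf K$, put
$$[X_\alpha]=\operatorname{colim}_{S\in\mathcal U}\prod_{\alpha\in S}X_\alpha.$$
The colimit is $\lambda$-filtered, so it is computed pointwise and preserved by $G$. Hence there is a comparison map $c:G[X_\alpha]\to[GX_\alpha]$, and $[\varepsilon]\,c=\varepsilon$.

*The map $c$ is invertible.* By (1), its component at $a$ is the canonical map
$$\operatorname{colim}_i\,[X_\alpha(b_i)]\to[\operatorname{colim}_iX_\alpha(b_i)].$$
Given an element on the right, choose a representative in each coordinate. By $\kappa$-completeness, the index $i$ of the representative is constant on a set in $\mathcal U$. This proves surjectivity. If two elements have the same image, choose a finite zigzag identifying them in almost every coordinate. The underlying zigzag in $I_a$ is constant on a set in $\mathcal U$. This proves injectivity.

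*The map $d:Z_\kappa\to[Z_\alpha]$, $z\mapsto[\pi_{\kappa,\alpha}z]$, is invertible.* Distinct elements have distinct projections for all sufficiently large $\alpha<\kappa$, so $d$ is injective.

For surjectivity, take an element $[z_\alpha]$ at $a$. For each $\gamma<\kappa$ we have $|Z_\gamma(a)|<\kappa$. So $\pi_{\alpha,\gamma}z_\alpha$ has a constant value $y_\gamma$ for $\alpha$ in some $S_\gamma\in\mathcal U$. The $y_\gamma$ are compatible and define $y\in Z_\kappa(a)$. If $\alpha$ is a limit ordinal in the diagonal intersection of the $S_\gamma$, then $z_\alpha$ and $y_\alpha$ have the same projections to all earlier stages. By continuity they are equal. Thus $d(y)=[z_\alpha]$.

Finally, let $d^+:Z_\kappa\to[GZ_\alpha]$ send $z$ to $[\pi_{\kappa,\alpha+1}z]$. Put $s=(Gd)^{-1}c^{-1}d^+$. Then
$$d\,\varepsilon\,s=\varepsilon\,(Gd)\,s=\varepsilon\,c^{-1}d^+=[\varepsilon]\,d^+=d,$$
so $\varepsilon s=1$. ∎

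**Proof of Theorem B, (a)⇒(b).** Let $(\mathcal L,\mathcal R)$ be either wfs of $\mathsf M$. Write $\mathcal R=\widehat{\mathrm{Post}}(\mathcal Y)$, with $\mathcal Y=\mathcal X$ or $\mathcal Z$. Write the accessible factorization of a map $g$ as $Rg\circ Lg$, with middle object $Eg$.

Fix $f:X\to Y$ in $\mathsf C$. For an object $X\xrightarrow{i}Z\to Y$ of $\mathsf C_f$, put
$$GZ=Z\times_{FUZ}FE(Ui),$$
and let $\varepsilon_Z:GZ\to Z$ be the projection. The map $i$ and the transpose of $L(Ui)$ define a map $X\to GZ$. This makes $G$ an endofunctor of $\mathsf C_f$. It is accessible, because $U$, $E$, $F$ and pullbacks preserve sufficiently filtered colimits.

A section of $\varepsilon_Z$ in $\mathsf C_f$ transposes to a map $s:UZ\to E(Ui)$ with $R(Ui)\,s=1$ and $s\,Ui=L(Ui)$. This is a cleavage in the sense of [GKR]. It exhibits $Ui$ as a retract of $L(Ui)$, so $Ui\in\mathcal L$.

Apply Lemma 5.1 with $Z_0=Y$. It factors $f$ as a map in $U^{-1}\mathcal L=l(F\mathcal Y)$ followed by a map in $\mathrm{Post}(F\mathcal R)$. Since $F$ preserves limits and retracts, $F\mathcal R\subseteq\widehat{\mathrm{Post}}(F\mathcal Y)$. By Lemma 2.4, the right factor lies in $\widehat{\mathrm{Post}}(F\mathcal Y)$. Lemma 2.1 now gives $r(U^{-1}\mathcal L)=\widehat{\mathrm{Post}}(F\mathcal Y)$. ∎

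The implication (b)⇒(c) is immediate.

### Necessity

**Proof of Theorem B, (c)⇒(a).** Suppose some regular uncountable $\lambda$ exceeds all measurable cardinals. We construct a counterexample to (c).

*Step 1: the model category.* Consider Boolean algebras with joins of fewer than $\lambda$ elements, and homomorphisms preserving these joins. The one-element algebra is allowed, and the two-element algebra $2$ is initial. Let $\mathsf K$ be the category of sequences $B=(B_0\to B_1\to\cdots)$ of such algebras. Put
$$wB=(2\to B_0\to B_1\to\cdots),\qquad\mathsf M=\mathsf M(\mathsf K,w).$$

An object of $\mathsf M$ consists of sets and maps $B_n\to S\to I$, with operations of arity less than $\lambda$ and homomorphisms $B_n\to B_{n+1}$, all fibrewise over $S$. These are the models of a limit sketch with cones of size less than $\lambda$. So $\mathsf M$ is locally presentable, and its $\lambda$-filtered colimits are computed on these sets.

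Put $B_{-1}=S\times2$. The functor $Q$ replaces $I$, $S$ and $B_n$ by, respectively,
$$S\times_IS,\qquad 2\times(S\times_IS),\qquad(B_n\times_IB_{n-1})\sqcup(S\times_IB_n).$$
Hence $Q$ preserves $\lambda$-filtered colimits, and $\mathsf M$ is an accessible model category. It has the Postnikov presentation $(\mathcal R,\mathcal R)$. By [GKR] and Lemma 2.3, the model structure left-induced along $U:\mathsf M^{C_2}\to\mathsf M$ exists.

*Step 2: test objects.* Let $\Delta_k(\alpha)$ be the set of strictly decreasing $k$-tuples of ordinals below $\alpha$. Define $W^\alpha\in\mathsf K$ by
$$W^\alpha_n=\mathcal P(\Delta_{n+1}(\alpha)).$$
Its structure maps are inverse images under deletion of the last entry. Restriction of subsets gives compatible maps $W^\beta\to W^\alpha$ for $\alpha\le\beta$.

Inverse image under $t\mapsto(\alpha,t)$ defines a map $W^{\alpha+1}\to wW^\alpha$, where we identify $\mathcal P(\Delta_0(\alpha))$ with $2$. So $\langle W^{\alpha+1},W^\alpha\rangle$ is good.

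*Step 3: no $W^\theta$ maps to an object $N$ that admits a map $u:N\to wN$.* The components of $u$ are $u_0:N_0\to2$ and $u_n:N_n\to N_{n-1}$ for $n\geq1$. The composites $u_0u_1\cdots u_n:N_n\to2$ are compatible with the structure maps of $N$. This follows by induction from the naturality of $u$ and the initiality of $2$.

A map $W^\theta\to N$ would therefore give compatible $\lambda$-complete ultrafilters on the sets $\Delta_{n+1}(\theta)$. By the choice of $\lambda$, each is principal, say at $t_n$. Compatibility says that $t_{n+1}$ extends $t_n$. This yields an infinite decreasing sequence of ordinals, which is impossible.

*Step 4: the contradiction.* In $\mathsf M^{C_2}$, choose an acyclic fibration $T\to\widetilde1$ with $T$ cofibrant. Suppose (c) holds. By Lemma 2.4, $T$ is a retract of $P_\theta$ for some continuous tower $P$ with $P_0=\widetilde1$ whose steps are pullbacks of maps in $F\mathcal R$.

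We construct equivariant maps $\varphi_\alpha:\widetilde{W^\alpha}\to P_\alpha$ that commute with the transition maps. Start with the map $\varphi_0$ induced by $W^0\to1$. At limit stages, use the continuity of $P$.

At a successor stage, write $P_{\alpha+1}=P_\alpha\times_{FY}FX$ with $X\to Y$ in $\mathcal R$. By adjunction, it suffices to lift the composite
$$\langle W^{\alpha+1},W^{\alpha+1}\rangle\to\langle W^\alpha,W^\alpha\rangle\xrightarrow{U\varphi_\alpha}UP_\alpha\to Y$$
through $X\to Y$ in $\mathsf M$. The first arrow factors through the good object $\langle W^{\alpha+1},W^\alpha\rangle$, so a lift exists.

We obtain an equivariant map $\widetilde{W^\theta}\to P_\theta\to T$. By Lemma 4.1, $W^\theta$ maps to an object $N$ that admits a map $N\to wN$. This contradicts Step 3. ∎

## 6. Proof of Theorem C(1)

Let $\mathcal L$ be either left class of $\mathsf M$, with generating set $\mathcal I$. The class $U^{-1}\mathcal L$ is defined by a left lifting property. By Lemma 2.2, it therefore suffices to factor each $f:X\to Y$ in $\mathsf C$ as a map in $U^{-1}\mathcal L$ followed by one in $r(U^{-1}\mathcal L)$.

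Choose $\mathsf M_0$ containing $UX$, $UY$, and the domains and codomains of the maps in $\mathcal I$. Put $\mathsf C_0=U^{-1}\mathsf M_0$. Let $\mathcal L_0$ be the left class of the wfs generated by $\mathcal I$ in $\mathsf M_0$. This wfs is accessible, and $\mathcal L_0\subseteq\mathcal L$.

A map $A\to B$ in $\mathcal L$ is a retract under $A$ of a relative $\mathcal I$-cell complex. The subcategory $\mathsf M_0$ is closed under colimits, and hence under retracts. Consequently,
$$\text{every map in $\mathcal L$ with domain in $\mathsf M_0$ lies in $\mathcal L_0$.}\tag{2}$$

The subcategory $\mathsf C_0$ is closed under colimits in $\mathsf C$. So $U:\mathsf C_0\to\mathsf M_0$ is a cocontinuous functor between locally presentable categories, and hence a left adjoint. By [GKR], $f$ factors in $\mathsf C_0$ as
$$X\xrightarrow{i}Z\xrightarrow{p}Y,$$
where $Ui\in\mathcal L_0$ and $p$ lifts against $U^{-1}\mathcal L_0$.

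Now take any lifting problem of a map $A\to B$ in $U^{-1}\mathcal L$ against $p$. The pushout $Z\to Z\sqcup_AB$ lies in $U^{-1}\mathcal L$ and has domain in $\mathsf C_0$. By (2), it lies in $U^{-1}\mathcal L_0$. It therefore lifts against $p$, and this solves the original problem. So $p\in r(U^{-1}\mathcal L)$, as required.

For the assertion about spaces, Fajstrup and Rosický [FR] prove that the spaces generated by any set $\mathcal S$ of spaces form a locally presentable coreflective subcategory $\mathsf{Top}_{\mathcal S}$ containing $\mathcal S$. The product model category $\mathsf{Top}^{\mathrm{ob}\,\mathsf D}$ is cofibrantly generated. Every set of its objects lies in some $\mathsf M_0=(\mathsf{Top}_{\mathcal S})^{\mathrm{ob}\,\mathsf D}$, whose preimage $(\mathsf{Top}_{\mathcal S})^{\mathsf D}$ is locally presentable. Condition (Acy) holds by Lemma 2.3. ∎

## References

- [AR1] J. Adámek, J. Rosický, *On injectivity in locally presentable categories*, Trans. Amer. Math. Soc. 336 (1993).
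- [AR2] J. Adámek, J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.
- [B+] M. Bayeh, K. Hess, V. Karpova, M. Kędziorek, E. Riehl, B. Shipley, *Left-induced model structures and diagram categories*, Contemp. Math. 641 (2015); arXiv:1401.3651.
- [BG] J. Bourke, R. Garner, *Algebraic weak factorisation systems I, II*, J. Pure Appl. Algebra 220 (2016).
- [C] S. Cox, *Salce's problem on cotorsion pairs*, Bull. London Math. Soc. 54 (2022).
- [CG] C. Casacuberta, J. J. Gutiérrez, *Homotopy reflectivity is equivalent to the weak Vopěnka principle*, arXiv:2410.21244.
- [CR] S. Cox, J. Rosický, *Fibrantly generated weak factorization systems*, arXiv:2201.06782.
- [FR] L. Fajstrup, J. Rosický, *A convenient category for directed homotopy*, Theory Appl. Categ. 21 (2008); arXiv:0708.3937.
- [GKR] R. Garner, M. Kędziorek, E. Riehl, *Lifting accessible model structures*, J. Topology 13 (2020); arXiv:1802.09889.
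- [H] K. Hess, *Homotopic Hopf–Galois extensions: foundations and examples*, arXiv:0902.3393.
- [HKRS] K. Hess, M. Kędziorek, E. Riehl, B. Shipley, *A necessary and sufficient condition for induced model structures*, J. Topology 10 (2017); arXiv:1509.08154.
- [HS] K. Hess, B. Shipley, *The homotopy theory of coalgebras over a comonad*, arXiv:1205.3979.
- [J] T. Jech, *Set Theory*, third edition, Springer, 2003.
- [MR] M. Makkai, J. Rosický, *Cellular categories*, J. Pure Appl. Algebra 218 (2014).
- [P] M. Péroux, *Rigidification of connective comodules*, arXiv:2006.09398.
- [S] L. Salce, *Cotorsion theories for abelian groups*, Symposia Math. 23 (1979).
- [W] T. M. Wilson, *The large cardinal strength of weak Vopěnka's principle*, J. Math. Logic 22 (2022); arXiv:1907.00284.
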